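\documentclass[11pt]{article}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[margin=0.9in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\pa}{\partial}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ddt}{\frac{\mathrm d}{\mathrm dt}}
\newcommand{\oD}{\overline{D}}
\newcommand{\oE}{\overline{E}}
\newcommand{\pp}{\mathsf{p}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\cI}{\mathcal I}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cG}{\mathcal G}

\begin{document}

\title{Strong solutions to the unsteady flows of shear-thinning fluids with a concentration-dependent power-law index below the exponent $\frac75$}
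\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the generalized Navier--Stokes equations with a power-law index $p^-\le p(c)\le p^+$ that depends on a concentration $c$, which is transported by the flow and diffuses. On the three-dimensional torus, local strong solutions with initial velocity in $W^{2,2}$ were known for $\frac75<p^-\le p^+\le2$, and $\frac75$ is the exponent at which the underlying estimate is scale invariant. For the same data we prove existence and uniqueness when $\frac{27}{20}\le p^-\le p^+\le 2$, with no further relation between $p^-$ and $p^+$. The new ingredient is a time-weighted estimate for the dissipation of $\pa_tv$, obtained from convexity and Hardy's inequality. If the initial velocity gradient is also H\"older continuous, we cover the whole range $1<p^-\le p^+<\infty$. In two dimensions we show that the strong solution is global for large data in the whole range $1<p^-\le p^+\le2$.
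\end{abstract}

\noindent\textbf{Keywords:} shear-thinning fluid, synovial fluid, variable power-law index, strong solution, Hardy's inequality

\smallskip
\noindent\textbf{AMS Classification:} 76D03, 35Q35, 76A05

\section{Introduction}

This paper concerns strong solutions of the system
\begin{align}
\pa_tv+(v\cdot\nabla)v-\dv S(c,Dv)&=-\nabla\pi+f,\qquad \dv v=0,\label{eq:v}\\
\pa_tc+v\cdot\nabla c-\Delta c&=0\label{eq:c}
\end{align}
in $Q_T=\Omega\times I$, where $\Omega=\R^d/\mathbb Z^d$, $d\in\{2,3\}$ and $I=[0,T]$, with $v(0)=v_0$ and $c(0)=c_0$. The unknowns are the velocity $v$, the pressure $\pi$ and the concentration $c$. The force $f$ is given, and $Dv$ is the symmetric part of $\nabla v$. The stress tensor is
\[
S(c,D)=2\nu_0(1+|D|^2)^{\frac{p(c)-2}{2}}D,
\]
where $\nu_0>0$ and $p:\R\to[p^-,p^+]\subset(1,\infty)$ is Lipschitz continuous.

For a constant index, the classical theory is presented in \cite{MNRR}, including global strong solutions on the two-dimensional torus for all $p>1$. Weak solutions exist for $p>\frac{2d}{d+2}$ by \cite{DRW}. In three dimensions there are two kinds of local results for shear-thinning fluids. Diening and R\r{u}\v{z}i\v{c}ka \cite{DR} constructed periodic strong solutions from $W^{2,2}$ data for $\frac75<p\le2$, and \cite{BDR} treats degenerate stresses in the same range. Bothe and Pr\"uss \cite{BP} allow every $p>1$, but they need $v_0\in W^{2-2/r,r}$ with $r>d+2$, so that $\nabla v_0$ is H\"older continuous.

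A concentration-dependent index was proposed in \cite{HMPR} as a model of synovial fluid. Steady flows were analysed in \cite{BuP,ABK}. For unsteady flows, global weak solutions were obtained in \cite{Ko}, and global strong solutions for $p^-\ge\frac{d+2}2$ in \cite{CKK1}. The work closest to ours is that of Choi, Kang and Ko \cite{CKK2}. In three dimensions they prove local existence for $v_0\in W^{2,2}$ and $\frac75<p^-\le p^+\le2$, and uniqueness if also $p^+<\frac{2p^--2}{2-p^-}p^-$. In two dimensions they prove local existence and uniqueness for $1<p^-\le p^+\le 2$.

The exponent $\frac75$ comes from scaling. At large shear rates the stress behaves like $|D|^{p-2}D$, and for this stress the unforced momentum equation is invariant under
\[
v_\lambda(x,t)=\lambda^{\frac{p-1}{3-p}}\,v\big(\lambda x,\lambda^{\frac2{3-p}}t\big).
\]
In $\R^3$, the norm $\|\pa_tv\|_2$, on which \cite{DR,BDR,CKK2} rest, is then multiplied by $\lambda^{\frac{5p-7}{2(3-p)}}$. It is therefore supercritical for $p<\frac75$, and a stronger a priori estimate is needed there.

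We obtain one from the fact that the viscous term is the gradient of a convex functional. Let $\cJ$ be the dissipation in the energy identity for $\pa_tv$. The usual estimate bounds $\int_0^t\cJ$. We prove
\[
\int_0^t(t-r)^{-\theta}\cJ(r)\dd r\le Ct^{-\theta},\qquad\theta=\tfrac4{15}.
\]
The decrease of $\|\pa_tv\|_2^2$ between two times is controlled by the derivative of a Bregman distance, and Hardy's inequality bounds this distance by the weighted integral of $\cJ$ itself. The constants are small enough for the latter term to be absorbed. Only test functions from the Galerkin space are used, so the pressure plays no role. The estimate is related in spirit to the higher integrability of time derivatives for uniformly parabolic systems in \cite{NS} and to their fractional differentiability for degenerate systems in \cite{FS}, but we use neither result.

This yields existence for $W^{2,2}$ data down to $p^-=\frac{27}{20}$, which to our knowledge is new even for a constant index. We also remove the extra condition for uniqueness. For data with $\nabla v_0$ H\"older continuous we reach all exponents, which is the analogue of \cite{BP} for the coupled system. We do not settle the case $1<p^-<\frac{27}{20}$ for general $W^{2,2}$ data in three dimensions.

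Section \ref{sec:pre} contains auxiliary lemmas and the main theorems. The uniform estimates are derived in Section \ref{sec:gal}, and the three theorems are proved in Sections \ref{sec:ex}--\ref{sec:all}. Section \ref{sec:2d} gives the global result in two dimensions, and Section \ref{sec:con} discusses what remains open.

\section{Preliminaries and main results}\label{sec:pre}

We write $\|\cdot\|_r$ and $\|\cdot\|_{k,r}$ for the norms of $L^r(\Omega)$ and $W^{k,r}(\Omega)$, $\ip\cdot\cdot$ for the $L^2$ product, and $[\,\cdot\,]_\gamma$ for the spatial H\"older seminorm. Velocities and forces have mean zero, and the subscript ``div'' marks solenoidal fields. The letters $C$ and $\kappa$ denote large and small positive constants, which never depend on an approximation parameter. We take $2\nu_0=1$. Another value would only multiply $F_p$ below by $2\nu_0$ and $\Psi_p$ by $\sqrt{2\nu_0}$.

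For a symmetric matrix $D$ and a number $p>1$, put
\[
\oD=(1+|D|^2)^{\frac12},\qquad F_p(D)=\tfrac1p\oD^{\,p},\qquad S_p=\pa_DF_p=\oD^{\,p-2}D,\qquad\bA_p=\pa_D^2F_p .
\]
Then
\begin{equation}\label{struct}
\min\{1,p-1\}\le\frac{\bA_p(D)[H,H]}{\oD^{\,p-2}|H|^2}\le\max\{1,p-1\},\qquad|\pa_pS_p(D)|\le\oD^{\,p-1}\log\oD .
\end{equation}
Along a flow we abbreviate $\pp=p(c)$, $\oD=\overline{Dv}$, $S=S_\pp(Dv)$ and $w=\pa_tv$. We use the energies
\[
\cI=\sum_k\int_\Omega\bA_\pp(Dv)[\pa_kDv,\pa_kDv]\dd x,\qquad\cJ=\int_\Omega\bA_\pp(Dv)[Dw,Dw]\dd x .
\]
Throughout, $q=4$ if $d=3$, while $q>2$ is arbitrary if $d=2$.

The first lemma supplies the one constant whose value matters. Define
\[
B_p(D,E)=F_p(D)-F_p(E)-S_p(E):(D-E),\qquad\Psi_p(D)=\frac{2\sqrt{p-1}}p\,\oD^{\,\frac p2-1}(1,D),
\]
where $(1,D)\in\R\times\R^{d\times d}$ has Euclidean length $\oD$.

\begin{lemma}\label{lem:pt}
Let $\frac43\le p\le2$ and $\Gamma(p)=\frac p{p-1}+p(2-p)$. Then $|\pa_D\Psi_p(D)[H]|^2\le\bA_p(D)[H,H]$ and
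\[
\frac{p-1}2(\oD+\oE)^{p-2}|D-E|^2\le B_p(D,E)\le\frac{\Gamma(p)}4|\Psi_p(D)-\Psi_p(E)|^2 .
\]
Moreover, $\Gamma(p)\le\Gamma_0:=\frac{27}7+\frac{351}{400}<\frac{19}4$ for $\frac{27}{20}\le p\le2$.
\end{lemma}

\begin{proof}
Split $(0,H)$ into parts $H_\parallel$ and $H_\perp$, parallel and orthogonal to $(1,D)$. The two sides of the first inequality are $\oD^{\,p-2}$ times
\[
(p-1)|H_\parallel|^2+\tfrac{4(p-1)}{p^2}|H_\perp|^2\qquad\text{and}\qquad(p-1)|H_\parallel|^2+|H_\perp|^2,
\]
and $4(p-1)\le p^2$. The lower bound for $B_p$ follows from Taylor's formula and \eqref{struct}.

Let $x=\oD^{\,p/2}$, $y=\oE^{\,p/2}$ and $L=1+(2-p)(p-1)$, and let $\omega$ be the cosine of the angle between $(1,D)$ and $(1,E)$. The upper bound reads
\begin{equation}\label{xy}
x^2+(p-1)y^2-p\,\omega\,x^{\frac2p}y^{2-\frac2p}\le L(x^2+y^2-2\omega xy).
\end{equation}
Both sides are affine in $\omega$, so we only need to check $\omega=\pm1$. The weighted arithmetic--geometric mean inequality gives $2xy\le p\,x^{2/p}y^{2-2/p}+(2-p)y^2$. Hence for $\omega=1$ the left side is at most $(x-y)^2$. Applied to $(p-1)x^2$ and $xy/(p-1)$ with weights $\frac{2-p}p$ and $\frac{2p-2}p$, the same inequality gives
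\[
(p-1)^{\frac{4-3p}p}\,p\,x^{\frac2p}y^{2-\frac2p}\le(L-1)x^2+2xy .
\]
The first factor is at least $1$ for $\frac43\le p\le 2$, so \eqref{xy} also holds for $\omega=-1$. Finally, $\Gamma$ is decreasing and $\Gamma(\frac{27}{20})=\Gamma_0$.
\end{proof}

The next lemma is a standard way of handling the convective term; compare \cite{DR}.

\begin{lemma}\label{lem:korn}
Let $1<a\le2$, $2\le s<\infty$ and $s>\frac d2(3-a)$. Let $R\ge1$ satisfy $\|R\|_s\le M$. For a vector field $u$ with mean zero, put $\cD=\int_\Omega R^{a-2}|Du|^2\dd x$. Then, with $\frac1\ell=\frac12+\frac{2-a}{2s}$ and any $\epsilon>0$,
\[
\|\nabla u\|_\ell^2\le C\cD,\qquad\|u\|_{\frac{2s}{s-1}}^2\le\epsilon\cD+C_\epsilon\|u\|_2^2,
\]
where the constants depend on $a$, $s$ and $M$.
\end{lemma}

\begin{proof}
The first bound follows from the inequalities of H\"older and Korn. The condition on $s$ says that $\frac{s-1}{2s}>\frac1\ell-\frac1d$. The second bound therefore follows from the Gagliardo--Nirenberg and Young inequalities.
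\end{proof}

We also collect the estimates for the concentration. Part (ii) starts from the test function used in \cite{CKK2}.

\begin{lemma}\label{lem:c}
Let $v\in C^1([0,t_*];C^{1,1/2}(\Omega))$ be solenoidal, where $t_*\le T$, and put $K=1+\sup_t\|v(t)\|_4$. Let $c$ solve \eqref{eq:c} with a smooth initial value.

\emph{(i)} For $0<\gamma\le1$ there are $\kappa$ and $C$, depending only on $\gamma$, such that
\begin{equation}\label{clip}
\|\nabla c(t)\|_\infty\le C(t-t_0)^{\frac{\gamma-1}2}[c(t_0)]_\gamma\qquad\text{if }0<t-t_0\le\kappa K^{-\frac8{4-d}} .
\end{equation}
Consequently $\|\nabla c(t)\|_\infty\le C$ and $\|c(t)-c(0)\|_\infty\le Ct^{1/2}$, with $C$ depending on $K$, $T$ and $\|c(0)\|_{2,q}$.

\emph{(ii)} Let $m=12$ if $d=3$, and let $2\le m<\infty$ if $d=2$. Suppose that $N\ge\|\pa_tv\|_2^2$ is absolutely continuous and
\[
N'+J\le k_1(1+N)+k_2\|\pa_tc\|_m^2
\]
with $J,k_1,k_2\ge0$. Then
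\[
\sup_t\big(N+\|\pa_tc\|_q\big)+\int_0^{t_*}\big(J+\|\pa_tc\|_m^q\big)\dd t\le C,
\]
where $C$ depends in addition on $m$, $N(0)$, $\|v(0)\|_q$, $\|k_1\|_{L^1}$ and $\|k_2\|_{L^{q/(q-2)}}$.
\end{lemma}

\begin{proof}
(i) For $t-t_0\le1$, Duhamel's formula gives
\[
\|\nabla c(t)\|_\infty\le C(t-t_0)^{\frac{\gamma-1}2}[c(t_0)]_\gamma+CK\int_{t_0}^t(t-\sigma)^{-\frac12-\frac d8}\|\nabla c(\sigma)\|_\infty\dd\sigma .
\]
Multiply by $(t-t_0)^{(1-\gamma)/2}$ and take the supremum in $t$. The integral term is absorbed on intervals of the stated length, which proves \eqref{clip}. Iterating with $\gamma=1$ and using $W^{2,q}\hookrightarrow C^1$, we bound $\nabla c$. Duhamel's formula then gives the bound for $c(t)-c(0)$.

(ii) The function $z=\pa_tc$ solves $\pa_tz+v\cdot\nabla z-\Delta z=-w\cdot\nabla c$, and \eqref{eq:c} bounds $\|z(0)\|_q$. Test with $|z|^{q-2}z$ and put $y=|z|^{q/2}$. The right side is at most
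\[
C\|w\|_2\|y\|_{4(q-1)/q}^{2(q-1)/q}\le\epsilon\|y\|_{1,2}^2+C_\epsilon N^{q/2}.
\]
By the Sobolev embedding,
\[
\ddt\|z\|_q^q+\kappa\|z\|_m^q\le C\big(\|z\|_q^q+N^{q/2}\big).
\]
The hypothesis and Young's inequality give
\[
\ddt(1+N)^{q/2}\le C\big(k_1+k_2^{q/(q-2)}\big)(1+N)^{q/2}+\tfrac\kappa2\|z\|_m^q .
\]
Add the two inequalities and apply Gr\"onwall's lemma. Integrating the hypothesis then bounds $\int J$.
\end{proof}

We now state the results. Our assumptions on the data are those of \cite{CKK2}:
\begin{equation}\label{data}
v_0\in W^{2,2}_{\rm div}(\Omega),\quad c_0\in W^{2,q}(\Omega),\quad f\in L^\infty(I;W^{1,2}(\Omega)),\quad\pa_tf\in L^2(Q_T).
\end{equation}
Let $\underline p=\min\{p^-,2\}$. A \emph{strong solution} on $I'=[0,T']$ is a triple $(v,\pi,c)$ with
\begin{gather*}
v\in L^\infty(I';W^{1,2}_{\rm div})\cap L^{\underline p}(I';W^{2,\underline p}),\qquad\pa_tv\in L^\infty(I';L^2),\\
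c\in L^\infty(I';W^{2,q}),\qquad\pa_tc\in L^\infty(I';L^q),\qquad S,\pi\in L^1(I';W^{1,1}),
\end{gather*}
which attains the initial data and satisfies \eqref{eq:v}--\eqref{eq:c} almost everywhere. We normalize $\pi$ to have mean zero.

\begin{theorem}\label{thm:ex}
Let $d=3$ and $\frac{27}{20}\le p^-\le p^+\le2$, and assume \eqref{data}. Then there are $T'>0$ and a strong solution on $I'=[0,T']$ such that
\[
v\in C(I';W^{1,\frac52}_{\rm div}(\Omega)),\qquad\nabla S,\ \nabla\pi\in L^2(Q_{T'}).
\]
The time $T'$ depends on the data only through the norms in \eqref{data}.
\end{theorem}

\begin{theorem}\label{thm:un}
Two strong solutions with the same data and with $\nabla v\in L^\infty(I';L^s(\Omega))$ coincide in each of the following cases:

\emph{(i)} $d=3$, $p^+\le2$ and $\max\{2,\frac32(3-p^-)\}<s<\infty$;

\emph{(ii)} $d=2$, $p^+\le2$ and $s=2$;

\emph{(iii)} $s=\infty$.

\noindent In particular, the solution in Theorem \ref{thm:ex} is unique in its class.
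\end{theorem}

\begin{theorem}\label{thm:all}
Let $d=3$ and $1<p^-\le p^+<\infty$. Assume \eqref{data} and $v_0\in C^{1,\alpha}(\Omega)$ for some $0<\alpha\le\frac12$. Then there are $T'>0$ and a unique strong solution on $I'=[0,T']$ with
\[
v\in L^\infty(I';C^{1,\alpha}(\Omega))\cap L^2(I';W^{2,2}(\Omega)).
\]
\end{theorem}

\begin{remark}
Theorem \ref{thm:all} applies to every solenoidal $v_0\in W^{2,r}$ with $r>3$. Theorems \ref{thm:ex} and \ref{thm:un} contain Theorems 2.4 and 2.5 of \cite{CKK2}. Indeed, a solution in the class used there has $v\in L^\infty L^{12}$ and $\nabla c,\pa_tc\in L^\infty L^4$. Equation \eqref{eq:c} gives $c\in L^\infty W^{2,3}$ and then $c\in L^\infty W^{2,4}$. It is thus a strong solution in our sense, and case (i) applies with $s=\frac{12}5$ whenever $p^->\frac75$.
\end{remark}

\section{Galerkin approximation and uniform estimates}\label{sec:galerkin}\label{sec:gal}

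\subsection{Galerkin approximation}\label{sec:app}

In this subsection $d\in\{2,3\}$ and $p^+\le2$. Let $X_n$ be the space of real solenoidal trigonometric polynomials of degree at most $n$ with mean zero, and let $P_n$ be the orthogonal projection onto it. With $g=f-(v\cdot\nabla)v$, we seek $v=v^n:I\to X_n$ such that
\begin{equation}\label{gal}
\ip w\varphi+\ip S{D\varphi}=\ip g\varphi\quad\text{for all }\varphi\in X_n,\qquad v(0)=P_nv_0 .
\end{equation}
Here $c=c^n$ is the exact solution of \eqref{eq:c} with $c(0)=e^{\Delta/n}c_0$.

On bounded sets of velocities, Lemma \ref{lem:c}(i) and the energy identity for \eqref{eq:c} give
\begin{equation}\label{cdiff}
\|c[v_1](t)-c[v_2](t)\|_2\le C\int_0^t\|v_1-v_2\|_2\dd\sigma,
\end{equation}
where $c[v]$ is the concentration generated by $v$. So \eqref{gal} has a local solution by the contraction principle. Taking $\varphi=v$, we get
\begin{equation}\label{energy}
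\sup_t\|v\|_2^2+\iint_{Q_T}\oD^{\,\pp}\dd x\dd t\le C,
\end{equation}
and the solution extends to $I$. For fixed $n$, the functions $\pp$ and $S$ are Lipschitz in $(x,t)$. Hence $v\in W^{2,2}(I;X_n)$, which justifies the computations below.

Put $N=\|w\|_2^2$ and $\cG=\int_\Omega\oD^{\,\pp}\log^2\oD\dd x$. Take $\varphi=-\Delta v$ in \eqref{gal}, and take $\varphi=w$ in its time derivative. Using \eqref{struct} and Young's inequality, we obtain
\begin{align}
\ddt\|\nabla v\|_2^2+\cI&\le C\|\nabla c\|_\infty^2\cG+C\|\nabla v\|_2+2|\ip{(v\cdot\nabla)v}{\Delta v}|,\label{H1}\\
N'+\cJ&\le C\int_\Omega|\pa_tc|^2\oD^{\,\pp}\log^2\oD\dd x+2\|\pa_tf\|_2N^{\frac12}+2\int_\Omega|\nabla v||w|^2\dd x .\label{Nt}
\end{align}
We also have
\begin{equation}\label{gradS}
|\nabla S|\le C\oD^{\,\pp-2}|\nabla Dv|+C|\nabla c|\,\oD^{\,\pp-1}\log\oD .
\end{equation}
Since $p^+\le2$, this gives $N(0)\le\|\dv S(0)+g(0)\|_2^2\le C$.

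\subsection{A priori estimates}

For the rest of this section, the assumptions of Theorem \ref{thm:ex} are in force. Set
\[
a=\tfrac{27}{20},\qquad U=\oD^{\,a/2},\qquad M=\sup_n\|U^n(0)\|_{100/27}.
\]
Note that $\|U\|_{100/27}=\|\oD\|_{5/2}^{a/2}$, so $M$ is bounded in terms of $\|v_0\|_{2,2}$. Let $t_n\in(0,\min\{1,T\}]$ be the largest time such that
\begin{equation}\label{boot}
\|U(t)\|_{100/27}\le M+1\quad\text{and}\quad\|\pp(t)-\pp(0)\|_\infty\le\tfrac1{40}\qquad\text{for }0\le t\le t_n .
\end{equation}
Our aim is to bound $t_n$ from below. We work on $[0,t_n]$, and constants may depend on $M$.

By the inequalities of Korn and Sobolev, $\|\nabla v\|_{5/2}+\|v\|_{15}\le C$. Since $\frac52>\frac32(3-a)$, Lemma \ref{lem:korn} applies with $R=\oD$ and $s=\frac52$. It gives
\begin{equation}\label{wb}
\|\nabla w\|_{100/63}^2\le C\cJ,\qquad\|w\|_{10/3}^2\le\epsilon\cJ+C_\epsilon N .
\end{equation}
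Also, any $R\ge1$ with $\|R\|_{5/2}\le C$ satisfies
\begin{equation}\label{Rb}
\|R^{41/40}(1+\log R)\|_{12/5}\le C .
\end{equation}
We write $h=\|\pa_tc\|_{12}$.

\begin{lemma}\label{lem:basic}
On $[0,t_n]$ we have
\begin{equation}\label{b1}
\|\nabla c\|_\infty+\|\pa_tc\|_4+N\le C,\qquad\int_0^{t_n}(\cJ+h^4)\dd t\le C,
\end{equation}
and, with $b=\frac{31}{53}$,
\begin{equation}\label{b2}
\|U\|_6^2\le C(1+\cI),\qquad\int_0^t\cI\dd\sigma\le Ct,\qquad\cI\le C(1+\cJ)^b .
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{Nt}, \eqref{wb} and \eqref{Rb},
\[
N'+\tfrac12\cJ\le C(1+\|\pa_tf\|_2)(1+N)+Ch^2 .
\]
So Lemma \ref{lem:c} gives \eqref{b1}.

Since $\pp\ge a$, we have $\|\nabla U\|_2^2\le C\cI$, and the first bound in \eqref{b2} follows. Interpolating between $L^{5/2}$ and $L^{3a}$, we deduce
\begin{equation}\label{interp}
\|\oD\|_r^r\le C(1+\cI)^{\frac{60}{31}(r-\frac52)}\qquad\text{for }\tfrac52\le r\le3a .
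\end{equation}
In particular, $|\ip{(v\cdot\nabla)v}{\Delta v}|\le\|\nabla v\|_3^3\le C(1+\cI)^{30/31}$. As $\cG\le C$, inequality \eqref{H1} becomes
\begin{equation}\label{H1b}
\ddt\|\nabla v\|_2^2+\tfrac12\cI\le C .
\end{equation}
Furthermore,
\[
\|\nabla v(0)\|_2^2-\|\nabla v(t)\|_2^2\le2\|\Delta v(0)\|_2\|v(t)-v(0)\|_2\le Ct .
\]
Integrating \eqref{H1b} therefore gives the second bound.

For the third, we use \eqref{interp} with $r=4-a=\frac{53}{20}$:
\[
\Big|\ddt\|\nabla v\|_2^2\Big|=4|\ip{Dw}{Dv}|\le C\cJ^{\frac12}\|\oD\|_{4-a}^{\frac{4-a}2}\le C\cJ^{\frac12}(1+\cI)^{\frac9{62}} .
\]
With \eqref{H1b}, this gives $(1+\cI)^{53/62}\le C(1+\cJ)^{1/2}$.
\end{proof}

\subsection{The weighted estimate}

The following lemma is the main step of the paper.

\begin{lemma}\label{lem:hardy}
Let $\theta=\frac4{15}$. For every $t\in(0,t_n]$,
\[
W:=\int_0^t(t-r)^{-\theta}\cJ(r)\dd r\le Ct^{-\theta}.
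\]
\end{lemma}

\begin{proof}
Note that $W$ is finite for fixed $n$. For $0\le r\le t$, write $\tau=t-r$, $\pp_r=\pp(\cdot,r)$, $D_r=Dv(\cdot,r)$ and $R=\overline{D_r}+\overline{D_t}$. Define
\[
\cB(r)=\int_\Omega B_{\pp_r}(D_r,D_t)\dd x,\qquad\Theta(r)=\Psi_{\pp_r}(D_r)-\Psi_{\pp_r}(D_t).
\]
Since $\theta<\frac12$, the bound on $h$ in \eqref{b1} gives
\begin{equation}\label{hb}
\int_0^t\tau^{-\theta}h(r)^2\dd r\le C,\qquad\int_r^th\dd\sigma\le C\tau^{\frac34}.
\end{equation}

\emph{Step 1: a two-time inequality.} We start from
\[
\tfrac12N(r)-\tfrac12N(t)\le\ip{w(r)-w(t)}{w(r)}.
\]
On the left we use the time derivative of \eqref{gal}, tested with $w$. On the right we use \eqref{gal} at the times $r$ and $t$, tested with $w(r)$. The result is
\[
\int_r^t\ip{\pa_tS}{Dw}\dd\sigma\le\ip{S(t)-S(r)}{Dw(r)}+{\rm E}_1,\qquad{\rm E}_1=\int_r^t\ip{\pa_tg(\sigma)}{w(\sigma)-w(r)}\dd\sigma .
\]
The chain rule gives
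\[
\cB'(r)=\ip{S(r)-S_{\pp_r}(D_t)}{Dw(r)}+{\rm E}_2,\qquad{\rm E}_2=\int_\Omega\pa_t\pp(r)\,(\pa_pB_p)|_{p=\pp_r}(D_r,D_t)\dd x .
\]
Hence
\begin{equation}\label{key}
\int_r^t\ip{\pa_tS}{Dw}\dd\sigma\le-\cB'(r)+{\rm E}_1+{\rm E}_2+{\rm E}_3,\qquad{\rm E}_3=\ip{S_{\pp_t}(D_t)-S_{\pp_r}(D_t)}{Dw(r)} .
\end{equation}
We multiply \eqref{key} by $\tau^{-1-\theta}$ and integrate over $r\in(0,t)$.

\emph{Step 2: the main terms.} By \eqref{struct} and \eqref{Rb},
\[
\ip{\pa_tS}{Dw}\ge\cJ-Ch\cJ^{\frac12}\ge(1-\epsilon)\cJ-C_\epsilon h^2 .
\]
Since $\int_0^\sigma(t-r)^{-1-\theta}\dd r=\frac1\theta\big((t-\sigma)^{-\theta}-t^{-\theta}\big)$, Fubini's theorem, \eqref{b1} and \eqref{hb} show that the left side contributes at least
\begin{equation}\label{left}
\frac{1-\epsilon}\theta W-C_\epsilon t^{-\theta}.
\end{equation}

Next, $\Theta(t)=0$ and $|\pa_p\Psi_p(D)|\le C\oD(1+\log\oD)$. Lemma \ref{lem:pt} and \eqref{Rb} thus give $\|\Theta'\|_2\le\cJ^{1/2}+Ch$. We apply Hardy's inequality
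\[
\int_0^t\tau^{-2-\theta}\Big(\int_0^\tau k\Big)^2\dd\tau\le\frac4{(1+\theta)^2}\int_0^t\tau^{-\theta}k(\tau)^2\dd\tau
\]
with $k(\tau)=\|\Theta'(t-\tau)\|_2$, and obtain
\begin{equation}\label{Th}
\int_0^t\tau^{-2-\theta}\|\Theta(r)\|_2^2\dd r\le\frac{4(1+\epsilon)}{(1+\theta)^2}W+C_\epsilon .
\end{equation}
By Lemma \ref{lem:pt}, $\cB\le\frac14\Gamma_0\|\Theta\|_2^2$. In particular $\cB(0)\le Ct\int_0^t(\cJ+h^2)\le Ct$. For fixed $n$ we have $\cB(r)=O(\tau^2)$ as $r\to t$, so integration by parts produces no boundary term there. Therefore
\begin{equation}\label{right}
-\int_0^t\tau^{-1-\theta}\cB'\dd r=t^{-1-\theta}\cB(0)+(1+\theta)\int_0^t\tau^{-2-\theta}\cB\dd r\le\frac{(1+\epsilon)\Gamma_0}{1+\theta}W+C_\epsilon t^{-\theta}.
\end{equation}

\emph{Step 3: the error terms.} Since $\frac3{10}+\frac25+\frac3{10}=1$ and $\frac1{15}+\frac{63}{100}+\frac3{10}<1$, H\"older's inequality and \eqref{wb} give
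\[
|\ip{(w\cdot\nabla)v+(v\cdot\nabla)w}\varphi|\le C\cJ^{\frac12}\|\varphi\|_{10/3}.
\]
Take $\varphi=w(\sigma)-w(r)$, and use Young's inequality and \eqref{wb} once more. With $N\le C$ and $\pa_tf\in L^2(Q_T)$, we find
\[
|{\rm E}_1|\le C_\epsilon\tau^{\frac12}+\epsilon\int_r^t\cJ\dd\sigma+\epsilon\tau\cJ(r).
\]

By \eqref{struct} and the mean value theorem,
\[
|\pa_pB_p(D,E)|\le2(\oD+\oE)^{p-1}\log(\oD+\oE)\,|D-E|.
\]
Lemma \ref{lem:pt} gives $|D_r-D_t|\le CR^{1-\pp_r/2}|\Theta|$. Hence, by \eqref{Rb},
\[
|{\rm E}_2|\le Ch(r)\|\Theta(r)\|_2\le\epsilon\tau^{-1}\|\Theta(r)\|_2^2+C_\epsilon\tau h(r)^2 .
\]

Finally, the integrand of ${\rm E}_3$ is at most
\[
|\pp_t-\pp_r|\,R^{\max\{\pp_t,\pp_r\}-\frac{\pp_r}2}\log R\cdot\overline{D_r}^{\,\frac{\pp_r}2-1}|Dw(r)| .
\]
By \eqref{boot}, the exponent of $R$ is at most $\frac{41}{40}$. So \eqref{Rb} and \eqref{hb} give
\[
|{\rm E}_3|\le C\tau^{\frac34}\cJ(r)^{\frac12}\le\epsilon\tau\cJ(r)+C_\epsilon\tau^{\frac12}.
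\]
Using $\theta<\frac12$, \eqref{hb} and \eqref{Th}, we conclude that
\begin{equation}\label{err}
\int_0^t\tau^{-1-\theta}\big(|{\rm E}_1|+|{\rm E}_2|+|{\rm E}_3|\big)\dd r\le C\epsilon W+C_\epsilon .
\end{equation}

\emph{Step 4: absorption.} Together, \eqref{left}, \eqref{right} and \eqref{err} give
\[
\Big(\frac1\theta-\frac{\Gamma_0}{1+\theta}-C\epsilon\Big)W\le C_\epsilon t^{-\theta}.
\]
Since $\frac{1+\theta}\theta=\frac{19}4>\Gamma_0$, the bracket is positive for small $\epsilon$.
\end{proof}

\subsection{Higher integrability of the velocity gradient}

The bound of Lemma \ref{lem:hardy} degenerates as $t\to0$. We compensate for this with the estimate $\int_0^t\cI\le Ct$.

\begin{lemma}\label{lem:high}
There is $\mu>\frac{100}{27}$ such that $\|U(t)\|_\mu\le C$ for all $t\in[0,t_n]$.
\end{lemma}

\begin{proof}
Let $\beta=b/(1+2\theta b)$. We claim that for every $\rho\in(0,1]$ there is a splitting
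\begin{equation}\label{split}
U(t)=U_1+U_2,\qquad\|U_1\|_2^2\le C\rho,\qquad\|U_2\|_6^2\le C\rho^{-\beta}.
\end{equation}
Since $\|\pa_tU\|_2^2\le C\cJ$, we have
\begin{equation}\label{Ucont}
\|U(t)-U(0)\|_2^2\le Ct .
\end{equation}
Thus for $\rho\ge t$ we may take $U_2=U(0)$, which is bounded in $L^6$ by \eqref{data}.

For $\rho<t$, choose $\tau\in(0,t)$ with $\tau^{1+\theta}t^{-\theta}=\rho$, and put $\xi=t/\tau>1$. Then $\tau\xi^{-\theta}=\rho$, and $\tau\le\xi^{-\theta}$ because $t\le1$. Lemma \ref{lem:hardy} gives
\[
\int_{t-\tau}^t(1+\cJ)\dd\sigma\le C\xi^{-\theta}.
\]
Let $U_2$ be the average of $U$ over $(t-\tau,t)$. Then $\|U_1\|_2^2\le C\tau\xi^{-\theta}=C\rho$. By \eqref{b2} and Jensen's inequality,
\[
\|U_2\|_6^2\le\frac C\tau\int_{t-\tau}^t(1+\cI)\dd\sigma\le C\min\Big\{\xi,\Big(\frac{\xi^{-\theta}}\tau\Big)^b\Big\}=C\min\big\{\xi,(\xi^{-2\theta}\rho^{-1})^b\big\}.
\]
The first entry of the minimum increases with $\xi$, the second decreases, and both equal $\rho^{-\beta}$ at $\xi=\rho^{-\beta}$. This proves \eqref{split}.

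For $\lambda\ge1$, take $\rho=\lambda^{-4/(1+3\beta)}$. Chebyshev's inequality gives
\[
|\{U(t)>\lambda\}|\le C(\rho\lambda^{-2}+\rho^{-3\beta}\lambda^{-6})\le C\lambda^{-2-\frac4{1+3\beta}} .
\]
Now $\frac1\beta=\frac{53}{31}+\frac8{15}>\frac{69}{31}$, which is equivalent to $2+\frac4{1+3\beta}>\frac{100}{27}$. Any $\mu$ strictly between these two numbers has the required property.
\end{proof}

\section{Proof of Theorem \ref{thm:ex}}\label{sec:ex}

Interpolating between \eqref{Ucont} and Lemma \ref{lem:high}, and using Lemma \ref{lem:c}(i), we find $\gamma>0$ such that
\[
\|U(t)-U(0)\|_{100/27}+\|\pp(t)-\pp(0)\|_\infty\le Ct^\gamma\qquad\text{on }[0,t_n].
\]
If $t_n<\min\{1,T\}$, one of the inequalities in \eqref{boot} is an equality at $t_n$, so $Ct_n^\gamma\ge\frac1{40}$. Hence $t_n\ge T'$ for some $T'>0$ independent of $n$, and all the estimates of Section \ref{sec:gal} hold on $I'=[0,T']$.

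By \eqref{b1} and \eqref{eq:c}, the sequence $c^n$ is bounded in $L^\infty W^{2,q}\cap W^{1,\infty}L^q$. The sequence $\pa_tv^n$ is bounded in $L^\infty L^2$. We have $|\nabla^2v|\le C|\nabla Dv|$ and
\[
|\nabla Dv|^{p^-}\le\oD^{\,p^--2}|\nabla Dv|^2+\oD^{\,p^-},
\]
so the bound on $\int\cI$ shows that $v^n$ is bounded in $L^{p^-}W^{2,p^-}$. By \eqref{gradS}, $S^n$ is bounded in $L^2W^{1,2}$.

By the Aubin--Lions lemma, along a subsequence, $c^n\to c$ uniformly, $v^n\to v$ in $C(I';L^2)$, and $\nabla v^n\to\nabla v$ almost everywhere. Vitali's theorem shows that the stresses and the convective terms converge in $L^1(Q_{T'})$ to the corresponding expressions in $(v,c)$. The limit inherits the above bounds, attains the initial data, solves \eqref{eq:c}, and satisfies \eqref{gal} for all smooth solenoidal $\varphi$. As $\dv S+g\in L^2(Q_{T'})$, the Helmholtz decomposition yields a pressure with $\nabla\pi\in L^2(Q_{T'})$ such that \eqref{eq:v} holds almost everywhere.

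Finally, \eqref{wb} gives $\nabla v\in C(I';L^{100/63})$, and Lemma \ref{lem:high} gives $\nabla v\in L^\infty(I';L^{a\mu/2})$ with $a\mu/2>\frac52$. Hence $v\in C(I';W^{1,5/2})$. \qed

\section{Proof of Theorem \ref{thm:un}}\label{sec:un}

Let $(v_i,\pi_i,c_i)$, $i=1,2$, be the two solutions. Put $u=v_1-v_2$, $z=c_1-c_2$, $\pp_i=p(c_i)$, and
\[
R=\overline{Dv_1}+\overline{Dv_2},\qquad\cD=\int_\Omega R^{\pp_1-2}|Du|^2\dd x .
\]
There is $\eta>0$ such that $k(t):=\int_\Omega R^{2+\eta}\dd x$ belongs to $L^2(I')$. This is clear in cases (i) and (iii). In case (ii), $R\in L^\infty L^2\cap L^{p^-}L^{r}$ for some $r>2$ by the Sobolev embedding, and the claim follows by interpolation for small $\eta$.

The solutions are continuous in time with values in $L^2$. It therefore suffices to show that if they agree at a time $t_0<T'$, then they agree on a short interval after $t_0$. The functions $c_i$ are uniformly continuous, so on such an interval $|\pp_1-\pp_2|\le\frac\eta4$.

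Test the difference of the momentum equations with $u$, which is admissible by density. By \eqref{struct},
\begin{gather*}
\big(S_{\pp_1}(Dv_1)-S_{\pp_1}(Dv_2)\big):Du\ge\kappa R^{\pp_1-2}|Du|^2,\\
|S_{\pp_1}(Dv_2)-S_{\pp_2}(Dv_2)|\le C|z|R^{\pp_1-1+\frac\eta4}\log R .
\end{gather*}
In each case $R^{\pp_1+\eta/2}\log^2R\le CR^{2+\eta}$, so Young's inequality gives
\[
\ddt\|u\|_2^2+\kappa\cD\le2\int_\Omega|\nabla v_1||u|^2\dd x+Ck(t)\|z\|_\infty^2 .
\]
The first term on the right is at most $\kappa\cD+C\|u\|_2^2$. This follows from Lemma \ref{lem:korn} with $a=p^-$ in cases (i) and (ii), and is immediate in case (iii). Since $z$ has mean zero, Agmon's inequality gives $\|z\|_\infty^2\le C\|\nabla z\|_2\|\Delta z\|_2$. Therefore
\begin{equation}\label{u1}
\ddt\|u\|_2^2\le C\|u\|_2^2+Ck(t)^2\|\nabla z\|_2^2+\|\Delta z\|_2^2 .
\end{equation}

Next, $\pa_tz-\Delta z=-v_1\cdot\nabla z-u\cdot\nabla c_2$. Here $\nabla c_2$ is bounded, and
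\[
\|v_1\cdot\nabla z\|_2\le\|v_1\|_6\|\nabla z\|_3\le\epsilon\|\Delta z\|_2+C_\epsilon\|\nabla z\|_2 .
\]
Testing with $-\Delta z$, we obtain
\begin{equation}\label{u2}
\ddt\|\nabla z\|_2^2+\|\Delta z\|_2^2\le C\big(\|\nabla z\|_2^2+\|u\|_2^2\big).
\end{equation}
Add \eqref{u1} and \eqref{u2}. Gr\"onwall's lemma gives $u=0$ and $z=0$, and then $\pi_1=\pi_2$. The last assertion of the theorem is case (i) with $s=\frac52$. \qed

\section{Proof of Theorem \ref{thm:all}}\label{sec:all}

We use the classical method of freezing coefficients. Fourier truncations are not uniformly bounded in H\"older spaces, so we change the approximation. For $0<\delta\le1$, let $\Lambda=(1-\delta\Delta)^2$, and let $P$ be the Leray projection. Consider
\begin{equation}\label{voigt}
\Lambda\pa_tv=P(\dv S+g),\qquad v(0)=e^{\delta\Delta}v_0,\qquad c(0)=e^{\delta\Delta}c_0,
\end{equation}
coupled with \eqref{eq:c}. The operator $\Lambda^{-1}P\dv$ maps $L^2$ to $W^{3,2}\hookrightarrow C^{1,1/2}$. In view of \eqref{cdiff}, the contraction principle gives a local solution, with $v\in W^{2,2}_tW^{3,2}_x$. It can be continued as long as $\nabla v$ stays bounded. Put
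\[
\rho(t)=\sup_{\sigma\le t}\big(\|\nabla v(\sigma)-\nabla v(0)\|_\infty+\|c(\sigma)-c(0)\|_\infty\big),\qquad K_\alpha(t)=\sup_{\sigma\le t}[\nabla v(\sigma)]_\alpha .
\]
We work on an interval within $[0,\min\{1,T\}]$ on which $\rho\le1$, so that $\|\nabla v\|_\infty\le C$.

\emph{Step 1: integral estimates.} The derivations of \eqref{H1} and \eqref{Nt} use only \eqref{struct}. They remain valid with $\|\Lambda^{1/2}\nabla v\|_2^2$ under the time derivative in \eqref{H1}, and with $N=\|\Lambda^{1/2}w\|_2^2\ge\|w\|_2^2$. Both quantities are bounded at $t=0$, uniformly in $\delta$. Since $\oD$ is bounded, Lemma \ref{lem:c} gives
\begin{equation}\label{vint}
\|\nabla c\|_\infty+\|\pa_tc\|_4+\|w\|_2+\int_0^t\|\nabla^2v\|_2^2\dd\sigma\le C,\qquad\|c(t)-c(0)\|_\infty\le Ct^{\frac12}.
\end{equation}

\emph{Step 2: the H\"older estimate.} We regard periodic functions as functions on $\R^3$. Fix $x_0$, and let $\bA_0=\bA_{\pp(x_0,0)}(Dv(x_0,0))$. Then \eqref{voigt} reads
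\[
\pa_tv+\Lambda^{-1}Lv=\Lambda^{-1}P\dv G,\qquad G=S-\bA_0Dv-v\otimes v+\nabla\Delta^{-1}f,
\]
where $L=-P\dv(\bA_0DP\,\cdot\,)-(\mathrm{Id}-P)\Delta$.

Let $E=Dv(x_0+y,t)-Dv(x_0,t)$. We have $|E|\le C$, $|E|\le K_\alpha|y|^\alpha$ and $|E|\le C|y|^\alpha+2\rho$. Therefore
\[
(\rho+|E|)|E|\le C(1+\rho K_\alpha)|y|^\alpha .
\]
On the segment from $Dv(x_0,t)$ to $Dv(x_0+y,t)$, the tensor $\bA_{\pp(x_0,t)}$ differs from $\bA_0$ by at most $C(\rho+|E|)$. The functions $c$, $v\otimes v$ and $\nabla\Delta^{-1}f$ are bounded in $C^{1/2}$, the last because $W^{2,2}\hookrightarrow C^{1/2}$. Hence
\begin{equation}\label{Gb}
|G(x_0+y,t)-G(x_0,t)|\le C(1+\rho K_\alpha)|y|^\alpha\qquad\text{for all }y\in\R^3 .
\end{equation}

The symbol of $L$ is symmetric, smooth away from $0$ and homogeneous of degree two. By \eqref{struct} it is bounded below by $\kappa|\xi|^2$, uniformly in $x_0$. Let $\Delta_j$ be the Littlewood--Paley projections, and put $\lambda_j=4^j(1+\delta4^j)^{-2}$. For $|\xi|\sim2^j$, the symbol of $\Lambda^{-1}L$ is bounded below by $\kappa\lambda_j$, and its derivatives of order $k$ are $O(\lambda_j2^{-jk})$. The derivatives of order $k\le 5$ of the symbol of $e^{-t\Lambda^{-1}L}$ are thus $O(2^{-jk}e^{-\kappa\lambda_jt})$, with a smaller $\kappa$. It follows that the kernels of
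\[
\Delta_je^{-t\Lambda^{-1}L}\qquad\text{and}\qquad\lambda_j^{-1}\Delta_je^{-t\Lambda^{-1}L}\Lambda^{-1}\nabla P\dv
\]
are bounded by $Ce^{-\kappa\lambda_jt}2^{3j}(1+2^j|y|)^{-5}$. Both kernels have integral zero. Duhamel's formula and \eqref{Gb} now give
\[
2^{j\alpha}|\Delta_j\nabla v(x_0,t)|\le C[\nabla v_0]_\alpha+C(1+\rho K_\alpha)\int_0^t\lambda_je^{-\kappa\lambda_j(t-\sigma)}\dd\sigma .
\]
Taking the supremum over $j$, $x_0$ and time, we arrive at $K_\alpha\le C_1(1+\rho K_\alpha)$.

\emph{Step 3: conclusion.} Let $\rho_0=\min\{1,\frac1{2C_1}\}$. As long as $\rho\le\rho_0$, we have $K_\alpha\le2C_1$. By \eqref{vint}, $\|v(t)-v(0)\|_2\le Ct$. Interpolation between $L^2$ and $C^{1,\alpha}$ then gives $\rho(t)\le Ct^\gamma$ for some $\gamma>0$. By continuity, the solution exists and satisfies $\rho\le\rho_0$ on an interval $I'$ independent of $\delta$.

Along a sequence $\delta\to0$, the velocities converge in $C(I';C^1)$ and the concentrations converge uniformly. Also $\Lambda\pa_tv^\delta\to\pa_tv$ in distributions. The limit inherits the bounds \eqref{vint} and $K_\alpha\le 2C_1$, and the pressure is recovered as in Section \ref{sec:ex}. Uniqueness is Theorem \ref{thm:un}(iii). \qed

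\section{Two-dimensional problem}\label{sec:2d}

\subsection{Main theorem in two dimensions}

The next theorem extends the local solution of \cite[Theorem 6.1]{CKK2} to an arbitrary time interval, under the same hypotheses.

\begin{theorem}\label{thm:2d}
Let $d=2$, $1<p^-\le p^+\le2$ and $0<T<\infty$, and assume \eqref{data} with $q>2$. Then there is a unique strong solution on the whole interval $[0,T]$. It satisfies $\nabla S,\nabla\pi\in L^2(Q_T)$.
\end{theorem}

As in the steady theory \cite{BuP,ABK}, the proof relies on the H\"older continuity of $c$. We use the following standard consequence of the Harnack inequality of Seregin, Silvestre, \v{S}ver\'ak and Zlato\v{s} \cite[Theorem 1.1]{SSSZ}.

\begin{lemma}\label{lem:sssz}
Let $A$ be a skew-symmetric matrix field in $L^\infty(I;BMO(\R^2))$, and let $c$ be a bounded classical solution of $\pa_tc=\dv((\mathrm{Id}+A)\nabla c)$ in $\R^2\times I$. Then $[c(t)]_\gamma\le C\|c\|_{L^\infty}$ for $t\ge t_0>0$, where $\gamma\in(0,1)$ and $C$ depend only on $t_0$ and on a bound for the norm of $A$.
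\end{lemma}

\subsection{Proof of Theorem \ref{thm:2d}}

We return to the Galerkin solutions of Section \ref{sec:app}, and set
\[
X(t)=\sup_{r\le t}\Big(1+\|\nabla v(r)\|_2^2+\int_0^r\cI\dd\sigma\Big).
\]
In two dimensions $\ip{(v\cdot\nabla)v}{\Delta v}=0$, so \eqref{H1} gives
\begin{equation}\label{X}
X(t)\le X(0)+C\int_0^t\big(\|\nabla c\|_\infty^2\cG+X^{\frac12}\big)\dd\sigma .
\end{equation}
Apply the embedding $W^{1,1}\hookrightarrow L^2$ to $\oD^{\,3/2}$. Since $\oD^{\,-1}\le\oD^{\,\pp-2}$, we get $\|\oD\|_3^3\le C\|\oD\|_2^2(\|\oD\|_1+\cI)$. Consequently
\begin{equation}\label{L3}
\int_0^t\|\oD\|_3^3\dd\sigma\le CX(t)^2 .
\end{equation}
By \eqref{energy} and Ladyzhenskaya's inequality, the number $K$ of Lemma \ref{lem:c} on $[0,t]$ satisfies $K^4\le CX(t)$.

As long as $X(t)\le X(0)+1$, Lemma \ref{lem:c}(i) bounds $\nabla c$, and \eqref{L3} gives
\[
\int_0^t\cG\dd\sigma\le C\int_0^t\|\oD\|_{5/2}^{5/2}\dd\sigma\le Ct^{\frac16}.
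\]
By \eqref{X} and continuity, there is $t_1>0$, independent of $n$, such that $X$ and $\|\nabla c\|_\infty$ are uniformly bounded on $[0,t_1]$.

Now write $X=X(T)$. By \eqref{energy}, the stream function of $v$ is bounded in $L^\infty W^{1,2}\hookrightarrow L^\infty BMO$. Thus \eqref{eq:c} has the form required in Lemma \ref{lem:sssz}. With the maximum principle, we obtain $[c(t)]_\gamma\le C$ for $t\ge t_1/2$. For $t\ge t_1$, apply \eqref{clip} with $t-t_0=\kappa/X$, where $\kappa\le t_1/2$ is small. It follows that
\[
\|\nabla c(t)\|_\infty^2\le CX^{1-\gamma}\qquad\text{for all }t\in I .
\]
To estimate $\int_I\cG$, use \eqref{energy} on the set where $\oD\le X^4$. On its complement, $\oD^{\,2}\log^2\oD\le CX^{-2}\oD^{\,3}$, and we use \eqref{L3}. This gives $\int_I\cG\le C(1+\log^2X)$. Hence \eqref{X} yields
\[
X\le C+CX^{1-\gamma}(1+\log^2X)+CX^{\frac12},
\]
and so $X\le C$, uniformly in $n$.

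It remains to bound the time derivatives. Let $\eta=\frac{q-2}q$ and $k_2=\int_\Omega\oD^{\,2+\eta}\dd x$. Then $k_2\le\|\oD\|_2^{2(1-\eta)}\|\oD\|_3^{3\eta}$, so $k_2$ is bounded in $L^{q/(q-2)}(I)$ by \eqref{L3}. For large $m$, the first term on the right of \eqref{Nt} is at most $Ck_2\|\pa_tc\|_m^2$. Lemma \ref{lem:korn} with $a=p^-$ and $s=2$ bounds the last term by $\frac12\cJ+CN$. Lemma \ref{lem:c}(ii) therefore bounds $\|\pa_tv\|_2$ and $\|\pa_tc\|_q$ on $I$.

We pass to the limit as in Section \ref{sec:ex}. Here \eqref{L3} bounds $g$ and the last term of \eqref{gradS} in $L^2(Q_T)$. Uniqueness is Theorem \ref{thm:un}(ii). \qed

\section{Conclusion}\label{sec:con}

The scaling exponent $\frac75$ is not the threshold for local strong solutions with $W^{2,2}$ initial velocity in three dimensions. Existence and uniqueness hold for $\frac{27}{20}\le p^-\le p^+\le2$. No restriction on the index is needed when $\nabla v_0$ is also H\"older continuous, and in two dimensions the solution is global throughout the shear-thinning range.

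The natural remaining question is whether Theorem \ref{thm:ex} holds for every $p^->1$. We have not proved this, and we do not claim that $\frac{27}{20}$ is optimal. For a constant index, the absorption in Lemma \ref{lem:hardy} requires $\theta(\Gamma(p)-1)<1$, while the interpolation in Lemma \ref{lem:high} requires $3(p-1)\theta>7-5p$. These conditions become incompatible near $p=1.345$, so optimizing our exponents would gain little. Reaching $p$ close to $1$ appears to need new information on the regularity of the three-dimensional $p$-Stokes system itself.

\end{document}
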